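\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\bv{\mathbf{v}}
\def\Orb{\mathcal{O}}
\def\Br{\mathcal{B}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Finite braid orbits of reflection arrangements\\ and the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The analytic continuation of a semisimple Frobenius manifold is governed by a
non-linear action of the braid group on its Stokes matrix $S$, and algebraic
solutions of the corresponding isomonodromy equations lead to finite orbits.
Dubrovin asked for a classification of the finite orbits in
\cite[Appendix F]{D}. If $B=S+S^T$ is read as the Gram matrix of the roots of
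$n$ reflections $r_1,\dotsc,r_n$, the action becomes the Hurwitz action on
these reflections. Reflections taken from a finite Coxeter group obviously
give a finite orbit, and the question is whether there are other examples.

For three reflections with invertible $B$ the question was settled by Dubrovin
and Mazzocco \cite{DM}. The general answer is the main theorem of Stefanov
\cite{St}: apart from a trivial exception in size two, every complex symmetric
matrix $B$ with a finite orbit, of whatever rank, comes from possibly redundant
generators of a finite Coxeter group. His proof starts from \cite{DM},
determines the orbits for each Coxeter type, and then examines the extensions
of their representatives by one reflection, with the help of several pages of
tables.

A short proof is known under stronger assumptions. Michel \cite{M}, repairing a
result stated by Humphries \cite{Hs}, showed that the group is finite if $B$ is
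real and invertible and the tuple $(r_1,\dotsc,r_n)$ \emph{itself} has a finite
orbit. The full twist conjugates the tuple by the product $C=r_1\dotsm r_n$, so
under his hypothesis a power of $C$ commutes with all the $r_i$, and his
argument starts there. On the matrix $B$, however, the full twist always acts
trivially. Thus for the problem of \cite{St} this starting point is missing. We
know of no proof of the full theorem other than the original one.

In this article the full theorem is proved without any case analysis. The new
step is to assemble the changes of basis along a finite orbit $\Orb$ into a
single \emph{linear} representation of the braid group, of dimension
$n|\Orb|$. The eigenvalues of the standard generators in this representation
are roots of unity, by a $2\times2$ calculation. Taking determinants on an
eigenspace of the full twist shows that the eigenvalues of $C$ are roots of
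unity too (Lemma~\ref{key}). This replaces both the case $n=3$ and the whole
enumeration. It treats singular and invertible matrices alike, and the list of
finite Coxeter groups is never used.

The other ingredients are known. Determinants are used in a similar way in the
theorem of Vafa \cite{V} and Anderson--Moore \cite{AM} on twists in conformal
field theory; see also \cite{E}. The passage from the eigenvalues of $C$ to the
positivity of $B$ is Michel's, and appears for singular matrices in \cite{Wh}.
The passage from positivity to finiteness by Galois conjugation is Vinberg's
argument from \cite{DM}, also used in \cite{M}. The elementary
Lemmas~\ref{sub}--\ref{entries} are variants of observations in
\cite{Co,DM,M,St}. Lemma~\ref{redundant}, which serves only to put a singular
arrangement into the form described in \cite{St}, follows from a theorem of
Lewis and Reiner \cite{LR}; our proof is a Euclidean version of the
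Bruhat-graph argument of Wegener and Yahiatene \cite{WY}.

All of these steps are proved below. Besides linear algebra we use three
textbook facts: the full twist is central in the braid group \cite{Bir}; a
number field has only finitely many integers all of whose conjugates lie in a
given disc; and a finite group generated by Euclidean reflections is a Coxeter
group \cite{Hum}.

\section{Action of the braid group}

\subsection{Action on arrangements and on their matrices}

Consider a real or complex vector space with a symmetric bilinear form,
possibly degenerate. A \emph{root} is a vector $v$ with $(v,v)=2$. Its
reflection is the isometry $r_v(x)=x-(v,x)v$. We put $s_v=-r_v$, so that
$s_vv=v$, $s_v^2=1$, and $s_{gv}=gs_vg^{-1}$ for every isometry $g$.

\begin{defn}
An \emph{arrangement} is a sequence of roots $\bv=(v_1,\dotsc,v_n)$. Its
\emph{arrangement matrix} is $B_{ij}=(v_i,v_j)$. Writing $r_i=r_{v_i}$ and
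$s_i=s_{v_i}$, we call $W=\langle r_1,\dotsc,r_n\rangle$ its \emph{group} and
$C=r_1\dotsm r_n$ its \emph{quasicoxeter element}.
\end{defn}

Every complex symmetric matrix $B$ with $B_{ii}=2$ is an arrangement matrix:
take the standard basis $e_1,\dotsc,e_n$ of $\C^n$ with the form $x^TBy$. We
call this the \emph{free arrangement} of $B$.

The braid group $\Br_n$ acts on arrangements from the left by
\begin{equation}\label{act}
\begin{aligned}
\sigma_i(\dotsc,v_i,v_{i+1},\dotsc)&=(\dotsc,s_iv_{i+1},v_i,\dotsc),\\
\sigma_i^{-1}(\dotsc,v_i,v_{i+1},\dotsc)&=(\dotsc,v_{i+1},s_{i+1}v_i,\dotsc).
\end{aligned}
\end{equation}
Indeed, distant generators commute, and both $\sigma_1\sigma_2\sigma_1$ and
$\sigma_2\sigma_1\sigma_2$ send $(u,v,w)$ to $(s_us_vw,s_uv,u)$. The action
commutes with isometries. On reflections it is the Hurwitz action
$(r_i,r_{i+1})\mapsto(r_ir_{i+1}r_i,r_i)$. It preserves $W$, $C$ and the span
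of the roots.

Write $\bv$ as a column. Then $\sigma_i(\bv)=K_{\sigma_i}(B)\bv$, where
$K_{\sigma_i}(B)$ differs from the identity matrix only by the block
\begin{equation}\label{L}
L(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad a=B_{i,i+1},
\end{equation}
in rows and columns $i,i+1$. By composition, for each braid $\beta$ there is a
matrix $K_\beta(B)$ such that $\beta(\bv)=K_\beta(B)\bv$ for all arrangements
with matrix $B$. It is unique, because $\bv$ may be taken free. Hence $\Br_n$
acts on arrangement matrices, and
\begin{equation}\label{cocycle}
\beta(B)=K_\beta(B)\,B\,K_\beta(B)^T,\qquad
K_{\alpha\beta}(B)=K_\alpha(\beta(B))\,K_\beta(B).
\end{equation}
The entries of $\beta(B)$ are polynomials in those of $B$ with integer
coefficients. Since $(av_i-v_{i+1},v_i)=a$, we have
\begin{equation}\label{keep}
\sigma_i(B)_{i,i+1}=B_{i,i+1}.
\end{equation}

\subsection{Subarrangements}

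The matrix $B$ is \emph{decomposable} if the roots can be divided into two
non-empty, mutually orthogonal families. The matrices of the families in the
finest division into mutually orthogonal families are the \emph{blocks} of $B$.

\begin{lem}\label{sub}
\textup{(a)} Every subsequence of $\bv$ is an initial segment of an arrangement
in the orbit of $\bv$. Consequently, if $B'$ is a principal $k\times k$
submatrix of $B$, then every matrix in the $\Br_k$-orbit of $B'$ is the upper
left corner of a matrix in the orbit of $B$.

\textup{(b)} Every matrix in the orbit of $B$ is, up to the order and the signs
of the roots, a direct sum of matrices taken one from the orbit of each block
of $B$. In particular, decomposability is constant along an orbit.
\end{lem}
\begin{proof}
(a) The braid $\sigma_i^{-1}$ moves $v_{i+1}$ one place to the left and alters
only the root that it passes. Move the chosen roots to the front in turn,
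beginning with the leftmost. Then act by $\sigma_1,\dotsc,\sigma_{k-1}$.

(b) Suppose the roots are divided into mutually orthogonal families. If $v_i$
and $v_{i+1}$ lie in one family, $\sigma_i^{\pm1}$ is a braid move inside that
family and preserves its span. Otherwise it interchanges the two roots and
changes one sign. Since $s_{-v}=s_v$, changes of sign affect later moves only
by signs.
\end{proof}

\section{Realizations and invariants of an arrangement}

\subsection{The minimal realization}\label{minimal}

We check that the setting above covers that of \cite{St}, where no invariant
form is assumed. There the reflections are $r_i=1-v_i\otimes v_i^\vee$ in a
complex space $V$. The matrix $B_{ij}=v_i^\vee(v_j)$ is defined up to
conjugation by diagonal matrices, and its class is required to contain a
symmetric matrix. For symmetric $B$ and $a=B_{i,i+1}$ we have
\[
r_ir_{i+1}r_i=1-(av_i-v_{i+1})\otimes(av_i^\vee-v_{i+1}^\vee),
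\]
so the action on classes is induced by \eqref{cocycle}. Diagonal conjugation
preserves the products $B_{ij}B_{ji}$, so a class contains only finitely many
symmetric matrices. Thus the class of $B$ has a finite orbit if and only if $B$
does.

A realization of $B$ by reflections is \emph{minimal} if
$\dim V=\operatorname{rank}B$. Now $B$ is the matrix of the composition
$\C^n\to V\to\C^n$ of the maps $e_j\mapsto v_j$ and
$x\mapsto(v_i^\vee(x))_i$. In a minimal realization the first map must be onto
and the second injective. So the minimal realization is unique: it is the image
of the free arrangement in $\C^n/\ker B$. If $B$ is real and positive
semidefinite, this is the complexification of an arrangement spanning the
Euclidean space $\R^n/\ker B$.

\subsection{The quasicoxeter element and the full twist}

The \emph{full twist} is the central element
$\tau=(\sigma_{n-1}\dotsm\sigma_1)^n$ of $\Br_n$.

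\begin{lem}\label{cox}
For the free arrangement $\bv$ of $B$,
\[
\tau(\bv)=(-1)^n(Cv_1,\dotsc,Cv_n)\qquad\text{and}\qquad\det(1-C)=\det B.
\]
\end{lem}
\begin{proof}
The braid $\sigma_{n-1}\dotsm\sigma_1$ sends $\bv$ to
$(s_1v_2,\dotsc,s_1v_n,v_1)$, which is the image of $(v_2,\dotsc,v_n,v_1)$
under $s_1$. Braids commute with isometries, so after $n$ repetitions we obtain
the image of $\bv$ under $s_1\dotsm s_n=(-1)^nC$.

Next, $1-C=\sum_ir_1\dotsm r_{i-1}(1-r_i)$ gives
\[
(1-C)v_j=\sum_iB_{ij}u_i,\qquad u_i=r_1\dotsm r_{i-1}v_i .
\]
Since $u_i-v_i$ is a combination of $v_1,\dotsc,v_{i-1}$, the passage from the
$v_i$ to the $u_i$ has determinant $1$.
\end{proof}

\section{Two reflections}

We write $2\cos\pi\Q$ for the set of numbers $\zeta+\zeta^{-1}$ with $\zeta$ a
root of unity. These are real algebraic integers. The matrix $L(a)$ has
determinant $1$ and trace $a$, so its eigenvalues are the numbers
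$\zeta^{\pm1}$ defined by $a=\zeta+\zeta^{-1}$.

\begin{lem}\label{entries}
Let $\Orb$ be a finite orbit of indecomposable matrices of size $n\ge3$. Then
all entries of all matrices in $\Orb$ lie in $2\cos\pi\Q$.
\end{lem}
\begin{proof}
By Lemma~\ref{sub}(a) it is enough to consider $a=B_{12}$ for $B\in\Orb$. As
$B$ is indecomposable, $x=(B_{1j},B_{2j})^T$ is non-zero for some $j\ge3$. The
braid $\sigma_1$ keeps $a$ and replaces $x$ by $L(a)x$. Some power
$\sigma_1^N$, $N\ge1$, fixes $B$. Hence $L(a)^Nx=x$, and an eigenvalue of
$L(a)$ is a root of unity.
\end{proof}

\section{Arbitrary arrangement matrices in finite orbits}

\subsection{Positivity}

\begin{lem}\label{key}
Let $\Orb$ be a finite orbit of matrices of any size $n$, all of whose entries
lie in $2\cos\pi\Q$. Then for each $B\in\Orb$ the eigenvalues of the
quasicoxeter element $C$ of the free arrangement are roots of unity, and
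$\det B\ge0$.
\end{lem}
\begin{proof}
Take a copy $M_B$ of $\C^n$ for each $B\in\Orb$, and let a braid $\beta$ map
$M_B$ to $M_{\beta(B)}$ by the matrix $K_\beta(B)$. By \eqref{cocycle} this
defines a linear representation of $\Br_n$ on the finite-dimensional space
\[
M=\bigoplus_{B\in\Orb}M_B .
\]

Choose $N\ge1$ such that $\sigma_i^N$ fixes every matrix in $\Orb$. By
\eqref{keep}, $\sigma_i^N$ acts on $M_B$ as $K_{\sigma_i}(B)^N$. The
eigenvalues of $K_{\sigma_i}(B)$ are roots of unity by \eqref{L} and the
hypothesis. Therefore all eigenvalues of $\sigma_i$ on $M$ are roots of unity.

By Lemma~\ref{cox}, $\tau$ fixes $B$ and acts on $M_B$ by the transpose of the
matrix of $(-1)^nC$. Let $\mu$ be an eigenvalue of $(-1)^nC$, and let $U\ne0$
be the $\mu$-eigenspace of $\tau$ in the whole of $M$. Since $\tau$ is central,
every $\sigma_i$ preserves $U$. Hence
\[
\mu^{\dim U}=\det(\tau|_U)=\prod_{i=1}^{n-1}\det(\sigma_i|_U)^n
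\]
is a root of unity, and so is $\mu$.

The polynomial $\det(t-C)$ is therefore real, monic, and without zeros in
$t>1$. Its value at $t=1$, which is $\det B$, is non-negative.
\end{proof}

\begin{cor}\label{psd}
An indecomposable arrangement matrix $B$ of size $n\ge3$ with a finite orbit is
real and positive semidefinite.
\end{cor}
\begin{proof}
By Lemmas~\ref{sub} and~\ref{entries}, $B$ is real and the orbit of each of its
principal submatrices satisfies the hypothesis of Lemma~\ref{key}. So all
principal minors of $B$ are non-negative. Then $\det(t+B)\ge t^n>0$ for $t>0$,
and $B$ has no negative eigenvalue.
\end{proof}

\subsection{Finiteness of the group}

\begin{lem}\label{finite}
For $B$ as in Corollary~\ref{psd}, the group $W$ of the minimal realization is
finite.
\end{lem}
\begin{proof}
By Lemma~\ref{entries} the entries of $B$ are integers of a number field
$F\subset\R$. For every embedding $\varphi:F\to\C$ the matrix $\varphi(B)$ is
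indecomposable. It has a finite orbit, because braids act by polynomials with
integer coefficients. By Corollary~\ref{psd} it is real and positive
semidefinite.

Let $\Phi$ be the union of the $W$-orbits of $v_1,\dotsc,v_n$ in the Euclidean
space $E=\R^n/\ker B$. Each $u\in\Phi$ can be written as $\sum x_iv_i$, where
$x$ is a column of integers of $F$ with $x^TBx=2$. Thus $(u,v_j)=x^TBe_j$ is an
integer of $F$. Both $\varphi(x)$ and $e_j$ have square $2$ for the form
$\varphi(B)$, so the Cauchy--Schwarz inequality gives
\[
\bigl|\varphi\bigl((u,v_j)\bigr)\bigr|
=\bigl|\varphi(x)^T\varphi(B)e_j\bigr|\le2\qquad\text{for all }\varphi .
\]
This leaves finitely many possibilities for the numbers $(u,v_j)$, and these
numbers determine $u$. So $\Phi$ is finite. The group $W$ permutes $\Phi$, and
does so faithfully because $\Phi$ spans $E$.
\end{proof}

\subsection{Degenerate arrangements}

We now know that the reflections generate a finite Coxeter group. When $B$ is
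singular, it remains to separate a non-degenerate system of generators from the
redundant ones.

\begin{lem}\label{redundant}
Let $\bv$ span a Euclidean space $E$ of dimension $d$, and let its group $W$ be
finite. Then the orbit of $\bv$ contains an arrangement whose first $d$ roots
form a basis of $E$ and whose first $d$ reflections generate $W$.
\end{lem}
\begin{proof}
For $n=d$ there is nothing to prove. For $n>d$ it suffices to reach an
arrangement with $r_i=r_{i+1}$ for some $i$: we then move the roots other than
$v_{i+1}$ to the front by Lemma~\ref{sub}(a) and use induction on $n$.

In looking for such a repetition we may replace $\bv$ by its shortest linearly
dependent initial segment, and $E$ by the span of that segment. Then
$\dim E=n-1$. An orthogonal map of $E$ without the eigenvalue $1$ has
determinant $(-1)^{n-1}$, whereas $\det C=(-1)^n$. So $C$ fixes a vector
$y\ne0$. To each arrangement in the orbit attach the closed path
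\[
x_0=y,\qquad x_i=r_ix_{i-1},\qquad x_n=C^{-1}y=y .
\]
Its points lie in the finite set $Wy$, so we may choose the arrangement to
maximize $\sum_i(y,x_i)$. All $x_i$ have the same length, and not all are equal
to $y$, since the roots span $E$. Hence the first index $i$ at which $(y,x_i)$
is least satisfies $0<i<n$ and
\begin{equation}\label{valley}
(y,x_{i-1})>(y,x_i),\qquad(y,x_{i+1})\ge(y,x_i).
\end{equation}

Suppose that $r_i\ne r_{i+1}$. Then $\rho=r_ir_{i+1}$ is a rotation of finite
order $m\ge2$ in the plane $P$ spanned by $v_i,v_{i+1}$. The braid $\sigma_i^k$
replaces $x_i$ by $\rho^kx_i$ and leaves the rest of the path unchanged. By
maximality, $(y,x_i)\ge(y,\rho^kx_i)$ for all $k$.

The points $x_{i\pm1}$ and $\rho^kx_i$ have the same component orthogonal to
$P$, so all these inequalities remain true after projection to $P$, which we
denote by a bar. The projected points lie on one circle centred at $0$. By the
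strict inequality in \eqref{valley}, its radius and $\bar y$ are non-zero. The
points $\rho^k\bar x_i$ divide the circle into $m$ equal arcs, so the angle
between $\bar x_i$ and $\bar y$ is at most $\pi/m$. By \eqref{valley}, the
angle with $\bar y$ is less than $\pi/m$ for $\bar x_{i-1}$ and at most $\pi/m$
for $\bar x_{i+1}$. But $\bar x_{i-1}=\rho\bar x_{i+1}$, and $\rho$ turns every
non-zero vector of $P$ through an angle of at least $2\pi/m$. This
contradiction shows that $r_i=r_{i+1}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $B$ be a complex symmetric $n\times n$ matrix of rank $d$ with $B_{ii}=2$.
\begin{enumerate}
\item Suppose that $B$ is indecomposable and $n\ge3$. Its braid orbit is finite
if and only if $B$ is real and positive semidefinite and the reflections of its
minimal realization generate a finite Coxeter group $W$.
\item In that case either $B$ is non-degenerate, or after a suitable braid the
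arrangement consists of $d$ reflections which have a non-degenerate matrix and
generate $W$, extended by $n-d$ reflections from the same group.
\item In general, the orbit of $B$ is finite if and only if every block of size
at least $3$ satisfies the condition in part~1.
\end{enumerate}
\end{thm}
\begin{proof}
1. Necessity is Corollary~\ref{psd} together with Lemma~\ref{finite}.
Conversely, by \eqref{act} all roots occurring in the orbit of the minimal
realization lie in the finite set $\bigcup_j\pm Wv_j$.

2. This is Lemma~\ref{redundant}.

3. By Lemma~\ref{sub}, the orbit of $B$ is finite if and only if the orbits of
all its blocks are finite. A block of size $1$ or $2$ is fixed by its braid
group, by \eqref{keep}.
\end{proof}

By Section~\ref{minimal} the theorem applies equally to symmetrizable matrices
taken up to diagonal conjugation.

\begin{rem}
Two qualifications are explicit here which the statement in \cite{St} leaves
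implicit, and neither can be removed. First, every $2\times2$ arrangement
matrix has a finite orbit, whatever its group. Second, the braid in part~2 is
needed. The reflections in three lines of the plane at angles $0$, $2\pi/30$
and $5\pi/30$ generate a dihedral group of order $60$, while the three pairs
among them generate groups of orders $30$, $20$ and $12$.
\end{rem}

\section{Conclusion}

The full twist fixes every arrangement matrix, yet it controls the finite
orbits. On the space $M$ it acts, up to sign and transposition, as the
quasicoxeter element, and because it is central its eigenvalues are constrained
by those of the generators, which involve only two reflections at a time.

Theorem~\ref{main} says which matrices lie in finite orbits. It does not count
the orbits belonging to a given Coxeter group. For invertible matrices that
separate enumeration is carried out in \cite{St}; it is neither used nor
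reproved here.

\end{document}
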